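\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

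\begin{document}
\title[Sign and fluctuations of the Green function]{Sign and fluctuations of the Green function\\ in the localized Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the localized phase of the Anderson model on $\Z^d$, the tunneling amplitude $G(0,x)$ results from the interference of paths with weights of both signs. A question going back to Nguyen, Spivak and Shklovskii is whether its sign remains predictable at large distance when negative weights are rare. A second question is whether the fluctuations of $\log|G(0,x)|$ diverge. We answer both in every dimension $d\ge2$, without the directed path approximation, for a class of potentials which includes Gaussian, Cauchy and uniform ones at large disorder. We prove that, as $|x|\to\infty$, the law of $G(0,x)$ becomes invariant in total variation under multiplication by any non-zero real number. In particular the sign is asymptotically a fair coin, and the fluctuations of $\log|G(0,x)|$ are at least a power of $\log|x|$.
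\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $d\ge2$ and let $(V_u)_{u\in\Z^d}$ be IID real random variables with density $\rho$. The \textit{Anderson model} is the operator
\[
(H\psi)(u)=-\sum_{v\sim u}\psi(v)+V_u\psi(u)
\]
on $\ell^2(\Z^d)$. We write $|\cdot|$ for the sup norm and $Q(y,r)=\{u\in\Z^d:|u-y|\le r\}$ for cubes. Fix an energy $E\in\R$. The restriction $H_\Lambda-E$ to a finite set $\Lambda$ is almost surely invertible, and its inverse $G_\Lambda$ is the \textit{Green function}.

Set $\tau=16d^2\|\rho\|_\infty$. We assume that, for some positive constants $C_0,\rho_0,\mu$ and some $s\in(0,1)$,
\begin{align}
&\rho(v)\le C_0(1+v^2)^{-1} &&\text{for all } v\in\R,\label{H1}\\
&\rho(v)\ge\rho_0 &&\text{for } |v-E|\le\tau+1,\label{H2}\\
&\E|G_\Lambda(u,v)|^s\le C_0e^{-\mu|u-v|} &&\text{for all cubes $\Lambda$ and } u,v\in\Lambda.\label{H3}
\end{align}
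Condition \eqref{H3} is the usual definition of the localized regime. It holds at every energy once $\|\rho\|_\infty$ is smaller than a constant depending on $d$ \cite{AM,AWbook}. The three conditions are therefore satisfied at every energy by Gaussian and Cauchy potentials of large width. They are also satisfied by the uniform law on $[-w,w]$, for $w$ large and $|E|\le w-2$. By \eqref{H3} and the resolvent identity, $G_{Q(0,N)}(0,x)$ converges almost surely as $N\to\infty$. We denote the limit by $G_{\Z^d}(0,x)$.

\subsection{Known facts}
Formally, the Green function is the sum, over lattice paths from $0$ to $x$, of the products of the weights $(V_u-E)^{-1}$. It is the amplitude for an electron to tunnel from $0$ to $x$. Keeping only directed paths, Nguyen, Spivak and Shklovskii \cite{NSS} predicted a \textit{sign transition}. The sign of the sum should stay biased at large distance when negative weights are rare, and should be unbiased otherwise. This alternative is believed to determine the sign of the magnetoresistance in hopping conduction.

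The existence of the sign-ordered phase has been disputed since then (see \cite{MK} and the references in \cite{BLS}). Kim and Huse \cite{KH} argued that it is unstable whenever the paths are pinned by the disorder. Baldwin, Laumann and Spivak \cite{BLS} reported numerical evidence that it exists in dimension three, for bounded weights. Ioffe and Spivak \cite{IS} argued that the sign is random, for any concentration of negative weights, when the density of states does not vanish too quickly at $E$. This last situation is the one described by \eqref{H2}. These works are not rigorous, and they concern directed paths.

For the modulus, the analogy with directed polymers suggests that $\log|G(0,x)|$ has fluctuations of the order of a power of $|x|$. Simulations support this in dimensions two and three \cite{SPO,MG}. Rigorous lower bounds are known for band matrices and strips \cite{Sch,BGV}, but they deteriorate with the width. For first-passage percolation, where there are no cancellations, the classical lower bounds \cite{NP,Ch} diverge only in the plane (see \cite{ADH}). We know of no published proof that the sign of the Green function on $\Z^d$, $d\ge2$, becomes random, nor that its logarithm has unbounded fluctuations.

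\subsection{Our work}
Both questions are answered by one invariance property. We assume \eqref{H1}--\eqref{H3} throughout.

\begin{theorem}\label{main}
There are $\alpha=\alpha(d)>0$ and $C<\infty$ such that the following holds. Let $|x|\ge2$, and let $\Lambda$ be either $\Z^d$ or a cube containing $Q(0,3|x|)$. Then for every $\lambda\in\R\setminus\{0\}$,
\begin{equation}\label{TV}
\big\|\P(G_\Lambda(0,x)\in\cdot)-\P(\lambda G_\Lambda(0,x)\in\cdot)\big\|_{TV}
\le \frac{C\,(1+|\log|\lambda||)^{1/2}}{(\log|x|)^{\alpha}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{second}
In the same setting,
\begin{gather}
\Big|\P(G_\Lambda(0,x)>0)-\frac12\Big|\le C(\log|x|)^{-\alpha},\label{sign}\\
\sup_{m\in\R}\ \P\Big(\big|\log|G_\Lambda(0,x)|-m\big|\le(\log|x|)^{\alpha/2}\Big)\le C(\log|x|)^{-\alpha/2}.\label{fluct}
\end{gather}
In particular $\operatorname{Var}\log|G_\Lambda(0,x)|\ge\frac12(\log|x|)^{\alpha}$ for all large $|x|$.
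\end{theorem}

\begin{rem}
For a Gaussian potential and $E$ very negative, the density $\P(V_0<E)$ of negative weights is as small as we wish, and there is still no sign order in any dimension. Some condition like \eqref{H2} is needed, since $G_\Lambda>0$ if $V\ge E+2d+1$. We make no claim about directed models with bounded weights, and we do not expect the rates above to be sharp.
\end{rem}

We outline the argument. By tuning one value of the potential to a resonance, we can multiply an amplitude by $e^t$ at a cost $e^{-t}$ in probability. This cost can be lowered. A local pattern of probability $p$ occurs about once in a cube of side $p^{-1/d}$, whereas an amplitude crossing this cube offers $p^{-1/d}$ places to insert it. The cost thus drops from $p$ to $p^{1-1/d}$. Iterating, we obtain a gain $e^t$ at a cost $e^{-o(t)}$. This forces the number of sites which matter for $G(0,x)$ to be $|x|^{1+o(1)}$. We then plant a resonance at one of these sites and compare it with those which occur spontaneously. Because there are so few relevant sites, the resonances must act in series, and each of them multiplies the whole amplitude by a random factor.

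\subsection{Related works}
Resonances are counted through rank one perturbations in the work of Aizenman and Warzel on trees \cite{AW}. Local modifications of the environment along an optimal path go back to van den Berg and Kesten \cite{BK}, and the density $p^{1/d}$ is familiar from greedy lattice animals \cite{CGGK}. Junk and Lacoin \cite{JL} play rare high peaks against the polynomial volume of $\Z^d$ to identify the strong disorder phase of directed polymers. Planting is a form of size-biasing, used for polymers by Birkner \cite{Bi}. The symmetry between a planted object and a second sample from its posterior law is Nishimori's identity \cite{Ni}. Deducing fluctuations from a total variation bound follows \cite{Ch}.

\subsection{Organization of the paper}
Section \ref{S2} collects local estimates, one of which is proved in the appendix. In Section \ref{S3} we lower the cost of increasing an amplitude. In Section \ref{S4} we count the relevant sites. Both theorems are proved in Section \ref{S5}.

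\subsection{Notation}
Replacing $V$ by $V-E$, we take $E=0$. We set $n=|x|$ and assume that $n$ is large. We fix a cube $\Lambda\supset Q(0,3n)$ and write $G=G_\Lambda$. We put
\[
\cL=A\lceil\log n\rceil,
\]
where the integer $A$ is fixed in Section \ref{S2}. The constants $c,C$ may change from line to line and never depend on $x$, $\Lambda$ or $\lambda$. We write $\P_U,\E_U$ for integration over $(V_u)_{u\in U}$, the other variables being frozen. Statements about $\P_U$ hold for almost every value of the frozen variables. Projections and suprema of Borel objects are universally measurable, and we do not comment on this further.

\section{Local estimates.}\label{S2}

In this section we describe how the Green function depends on a few values of the potential. Let $G^y$ be the Green function of $\Lambda\setminus\{y\}$, extended by zero, and let $g_y(u)=G(u,y)/G(y,y)$. Schur's formula gives
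\begin{equation}\label{rank1}
G(u,v)=G^y(u,v)+g_y(u)g_y(v)G(y,y),\qquad G(y,y)=\frac1{V_y-\Sigma_y},
\end{equation}
where $\Sigma_y=\sum_{u,v\sim y}G^y(u,v)$. None of $G^y$, $g_y$, $\Sigma_y$ depends on $V_y$. Let $\sigma_y$ be the analogue of $\Sigma_y$ for the cube $Q(y,\cL^2)$, and let
\[
Y_y=(V_y-\sigma_y)^{-1}.
\]
Given two distinct \textit{endpoints} $a,a'$, we define
\[
B_y=g_y(a)g_y(a'),\qquad \beta_y=|B_y|\ind{|\sigma_y|\le\tau},\qquad F_y=\beta_y|Y_y|\ind{|Y_y|\ge1}.
\]
For an oriented edge $e=(y,y^+)$, let $W_e$ consist of $y$, $y^+$ and their neighbors. The \textit{current} through $e$ is
\[
J_e=G(a,y)G(y^+,a')-G(a,y^+)G(y,a').
\]
Since $HG$ is the identity, $J$ is divergence free away from $a$ and $a'$, and
\begin{equation}\label{flux}
\sum_{e\text{ leaving }U}J_e=\pm G(a,a')\qquad\text{if $U$ contains exactly one endpoint.}
\end{equation}

Fix $e$ and $W=W_e$. We write $X\prec X'$ if $\P_W(|X|>r|X'|)\le Cr^{-c}$ for all $r\ge1$, uniformly in the frozen variables. This relation is transitive and compatible with products.

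\begin{proposition}\label{local}
Let $e=(y,y^+)$ with $y\in Q(0,2n)$. Then $\P_W(|\sigma_y|\le\tau)\ge1/2$, and for all $u,v\in\Lambda$,
\begin{equation}\label{loc1}
G(u,y)G(y,v)\prec G(u,v),\qquad 1\prec G(y,y),\qquad 1\prec G(y,y^+).
\end{equation}
If $a,a'\notin W$, there are $\Omega,\Gamma\ge0$, depending only on the frozen variables, such that
\begin{gather}
\P_W(|J_e|>r\Omega)\le Cr^{-1}(\log r)^C\quad\text{for } r\ge2,\label{loc2}\\
\Omega\prec J_e\prec B_y\prec G(a,a')\prec\Gamma\prec G(a,a'),\qquad G^y(a,a')\prec\Gamma.\label{loc3}
\end{gather}
The same holds if a site outside $W\cup\{a,a'\}$ is removed from $\Lambda$.
\end{proposition}

The proof is in the appendix. Let $\cG$ be the event that all restrictions of $H_\Lambda$ are invertible and that, for all $u,v,w\in Q(0,2n)$,
\begin{equation}\label{good}
\begin{gathered}
|V_u|\le e^{\cL},\qquad |G(u,v)|\le e^{\cL-\mu|u-v|},\qquad |G(u,w)G(w,v)|\le e^{\cL}|G(u,v)|,\\
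|G(u,v)|\ge e^{-\cL}\quad\text{if } u=v \text{ or } u\sim v.
\end{gathered}
\end{equation}
We also require the second bound for the Green function of every cube contained in $Q(0,2n)$. Potentials in $\cG$ are called \textit{good}. By \eqref{H1}, \eqref{H3} and \eqref{loc1}, $\P(\cG^c)\le Cn^Ce^{-c\cL}$ with constants independent of $A$. We fix $A$ so that
\[
\P(\cG^c)+e^{-\cL}\le n^{-100d},\qquad\text{and we set}\qquad \eps_U=\P_U(\cG^c)+e^{-\cL}.
\]

We record three consequences of \eqref{good}, for sites and cubes in $Q(0,n)$. First, moving an argument of $G$ by one step changes $|G|$ by a factor at most $e^{2\cL}$. Second, by the resolvent identity,
\begin{equation}\label{quasi}
|G(u,v)-G_{Q(y,r)}(u,v)|\le e^{C\cL-\mu r/2}\qquad\text{for } u,v\in Q(y,r/2).
\end{equation}
In particular $|\Sigma_y-\sigma_y|$ and $|G(y,y)/Y_y-1|$ are at most $e^{-c\cL^2}$. Third, let $V$ and $V^\circ$ be good potentials which agree outside $Q(y,\ell)$, $\ell\ge1$. With $\delta=V-V^\circ$ we have
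\begin{equation}\label{res}
G=G^\circ-G^\circ\delta G^\circ+G^\circ\delta G\delta G^\circ.
\end{equation}
Together with the first consequence, this gives
\begin{equation}\label{compare}
|G(u,v)-G^\circ(u,v)|\le e^{C\cL\ell}|G^\circ(u,y)G^\circ(y,v)|,\qquad
e^{-C\cL\ell}\le\frac{|G(u,v)|}{|G^\circ(u,v)|}\le e^{C\cL\ell}.
\end{equation}

\begin{lemma}\label{convert}
Let $e=(y,y^+)$ with $Q(y,\cL^2)\subset Q(0,n)$, let $a,a'\in Q(0,n)\setminus W$, and write $X=G(a,a')$. For all $\xi>0$,
\begin{align}
\E_W\big[1\wedge\tfrac{|J_e|}{\xi};\ |X|\le e^{\cL^2/2}\xi,\ \cG\big]&\le\cL^C\Big(\E_W\big[1\wedge\tfrac{\beta_y}{\xi};\ |X|\le e^{\cL^2}\xi\big]+\eps_W\Big),\label{JtoB}\\
\E_W\big[1\wedge\tfrac{\beta_y}{\xi}\big]&\le C\,\P_W(F_y\wedge|X|\ge\xi)+C\eps_W.\label{BtoG}
\end{align}
Moreover there is a constant $\kappa\in(0,1/2)$ such that
\begin{equation}\label{moment}
\E_W\big[|J_e/X|^{2\kappa}\big]^{1/2}\le C\,\E_W\big[1\wedge(\beta_y/|X|)^{\kappa}\big].
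\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{local} gives $\Omega\le C\Gamma$ and
\begin{equation}\label{quarter}
\P_W(\beta_y\ge c\Omega,\ |X|\le C\Gamma)\ge1/4.
\end{equation}
By \eqref{loc2}, the left side of \eqref{JtoB} is at most $\cL^C(1\wedge(\Omega/\xi)+e^{-\cL})$. By \eqref{quarter}, $1\wedge(\Omega/\xi)\le C\E_W[1\wedge(\beta_y/\xi)]$. If the left side of \eqref{JtoB} is not zero, then \eqref{compare} shows that $|X|\le e^{\cL^2}\xi$ for every good potential with the given frozen values. This proves \eqref{JtoB}.

For \eqref{BtoG}, freeze everything except $V_y$ and suppose that $\beta_y>0$. Let $r=1\vee(2\xi/\beta_y)$. By \eqref{H2}, with probability at least $c/r$ we have $|Y_y|\ge r$ and $B_yY_yG^y(a,a')\ge0$. On $\cG$, \eqref{rank1} then gives $|X|\ge F_y/2\ge\xi$.

Finally, \eqref{loc2} and $\Gamma\prec X$ bound the left side of \eqref{moment} by $C(\Omega/\Gamma)^\kappa$ when $\kappa$ is small. We conclude by \eqref{quarter}.
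\end{proof}

\section{The cost of increasing an amplitude.}\label{S3}

In this section we show that a gain $e^t$ can be obtained at a cost $e^{-o(t)}$. The proof is an induction on scales, which rests on the polynomial growth of $\Z^d$.

Call $(\ell,b,t)$ \textit{admissible} if $\ell\ge\cL^4$ is an integer and, for every cube $Q=Q(y,\ell)\subset Q(0,n)$, all endpoints $a,a'\in Q(0,n)\setminus Q$ and all $\xi>0$,
\begin{equation}\label{adm}
\E_Q\big[1\wedge\tfrac{\beta_y}{\xi};\ |G(a,a')|\le e^{\cL^2}\xi\big]
\le e^{b}\,\P_Q\big(F_y\wedge|G(a,a')|\ge e^t\xi\big)+e^{3b}\eps_Q.
\end{equation}

\begin{proposition}\label{cost}
There is $\gamma=\gamma(d)\in(0,1)$ such that for every $t\in[0,\cL\log\cL]$ there is an admissible triple $(\ell,b,t)$ with
$\log\ell\le b\le C(1+t)^\gamma\log\cL$.
\end{proposition}

The event which produces the gain depends on the potential far away. To dominate it by a local quantity we use the following lemma, which is based on Auerbach's choice of a basis of maximal volume.

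\begin{lemma}\label{auerbach}
Let $\Xi$ be a random vector in $\R^N$, let $p\in(0,1/2)$, and define
\[
\Theta=\sup_{v\in\R^N}\frac{\ind{|v\cdot\Xi|>N}}{p\vee\P(|v\cdot\Xi|>1)}.
\]
Then $\Theta\le1/p$ and $\E\Theta\le6N\log(1/p)$.
\end{lemma}

\begin{proof}
Let $U_q=\{v:\P(|v\cdot\Xi|>1)\le q\}$. In a finite subset of $U_q$, choose a basis of its span with maximal volume. By Cramer's rule, every element $v$ of the subset is a combination of this basis with coefficients in $[-1,1]$. So $|v\cdot\Xi|>N$ forces $|v_i\cdot\Xi|>1$ for some basis vector $v_i$. By separability,
\[
\P(\exists v\in U_q:|v\cdot\Xi|>N)\le Nq.
\]
It remains to sum over $q=2^{i+1}p$ with weights $2^{-i}/p$, for $0\le i\le\log_2(1/p)$.
\end{proof}

\begin{lemma}\label{step}
There is an integer $K_0=K_0(d)$ such that the following holds with $k=2K_0$. Let $(\ell,b,t)$ be admissible, with
\[
K_0\log\ell\le b\le2t,\qquad t\le\cL^{3/2},\qquad b\le\tfrac12\log n.
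\]
Then $\big(\lfloor e^{b/d}\rfloor,\ k(1-\frac1{2d})b,\ k(1-\frac1{4d})t\big)$ is admissible.
\end{lemma}

\begin{proof}
In this proof the exponents in $\cL^C$ and $\ell^C$ depend only on $d$. Put $p=e^{-b}$, $L=\lfloor e^{b/d}\rfloor$ and $t_*=(1-\frac1{4d})t$. For $K_0$ large we have $L\ge\ell^{10}$. Fix $Q=Q(y,L)\subset Q(0,n)$, endpoints $a,a'\in Q(0,n)\setminus Q$, and the potential outside $Q$. We claim that, for $0<M\le e^{L^{2/3}}\xi$,
\begin{equation}\label{once}
\P_Q\big(\beta_y\ge\xi,\ |G(a,a')|\le M\big)\le e^{(1-\frac2{3d})b}\,\P_Q(\cF)+e^{5b}\eps_Q,
\end{equation}
where $\cF=\{\beta_y\ge e^{t_*}\xi,\ |G(a,a')|\le e^{\sqrt L}M\}$.

The claim implies the lemma. Indeed, the left side of \eqref{adm} is at most
\[
e^{-\cL}+\int_{e^{-\cL}}^1\P_Q\big(\beta_y\ge\theta\xi,\ |G(a,a')|\le e^{\cL^2}\xi\big)\,d\theta.
\]
Since $2\cL^2+k\sqrt L\le L^{2/3}$, we can apply \eqref{once} $k$ times to the integrand. This gives the bound
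\[
e^{k(1-\frac2{3d})b}\,\E_Q\big[1\wedge(\beta_ye^{-kt_*}/\xi)\big]+(k+1)e^{(k+5)b}\eps_Q,
\]
and \eqref{BtoG} completes the argument.

To prove \eqref{once} it suffices to bound the probability of
\[
\cI=\cG\cap\{\xi\le\beta_y<e^t\xi,\ |G(a,a')|\le M\},
\]
because the part where $\beta_y\ge e^t\xi$ lies in $\cF$. We will increase the factor $X=G(a,y)$ of $B_y$.

\smallskip\noindent\textit{Step 1: places for a modification.}
Let $J'$ be the current for the endpoints $a,y$. Consider the edges $e=(z,z^+)$ which leave one of the cubes $Q(y,r)$, $L/4\le r\le L/2$. There are at most $CL^d\le C\sqrt n$ of them. Define
\[
I_e=\mathbf 1_{\cI}\,\big(1\wedge|J'_e/X|\big)\ind{|J'_e|\ge|X|/n}.
\]
Applying \eqref{flux} to each cube, we get
\begin{equation}\label{places}
\sum_eI_e\ge\tfrac L6\,\mathbf 1_{\cI}.
\end{equation}

\smallskip\noindent\textit{Step 2: the other factor of $B_y$ is not affected.}
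Fix $e$, let $Q_z=Q(z,\ell)$, and freeze the potential outside $Q_z$. Suppose that $I_e>0$ for some potential $V^\circ$ with these frozen values. For $V^\circ$, \eqref{good} gives
\[
|G(a,z)G(z,y)|\ge e^{-C\cL}|X|,\qquad
|G(a,z)G(z,a')|\le e^{\cL}M\le e^{L^{2/3}+C\cL}|X\,G(y,a')|.
\]
Dividing, and using $|z-y|\ge L/4$, we obtain
\[
|G(y,z)G(z,a')|\le e^{L^{2/3}+C\cL}G(y,z)^2|G(y,a')|\le e^{-\mu L/4}|G(y,a')|.
\]
By \eqref{compare}, $G(y,a')$ and $G(y,y)$ are therefore the same, up to a factor $1+o(1)$, for all good potentials with these frozen values. Also $\sigma_y$ does not depend on the potential in $Q_z$. Hence there is $\zeta>0$ such that, for all these good potentials,
\begin{equation}\label{zeta}
\frac{|X|}{2\zeta}\le\frac{\beta_y}{\xi}\le\frac{2|X|}{\zeta},\qquad |G(a,a')|\le e^{C\cL\ell}M\le e^{\sqrt L}M.
\end{equation}
On $\cI$ we thus have $\zeta/2\le|X|\le2e^t\zeta$. We apply \eqref{JtoB} and then \eqref{adm} in $Q_z$, with endpoints $a,y$, and find
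\begin{equation}\label{useadm}
\E_{Q_z}I_e\le\cL^C\big(p^{-1}\P_{Q_z}(|X|\ge e^t\zeta)+e^{3b}\eps_{Q_z}\big).
\end{equation}

\smallskip\noindent\textit{Step 3: domination by a local variable.}
Let $G^+$ be the Green function of $Q(z,\ell^2)$. Let $\Xi_z$ be the vector with the $N\le\ell^C$ coordinates
\[
1,\quad V_u,\quad G^+(u,w),\quad V_uG^+(u,w),\quad V_uV_wG^+(u,w)\qquad(u,w\in Q_z).
\]
Let $\Theta_z$ be given by Lemma \ref{auerbach} for $\Xi_z$ under $\P_{Q_z}$. It is a function of the potential in $Q(z,\ell^2)$ only.

Replace $G$ by $G^+$ in the last term of \eqref{res}. This produces a linear form $\widetilde X$ in $\Xi_z$. By \eqref{quasi}, on $\cG$,
\[
|\widetilde X-X|\le e^{C\cL\ell-\mu\ell^2/2}|X(V^\circ)|\le\zeta.
\]
Set $\theta_i=\frac12e^t\zeta N^{-i}$ and $P_i=\P_{Q_z}(|\widetilde X|>\theta_i)$ for $0\le i\le4d$. The numbers $p\vee P_i$ are non-decreasing and lie in $[p,1]$. So for some $i<4d$ we have $p\vee P_{i+1}\le p^{-1/(4d)}(p\vee P_i)$. Testing the supremum in $\Theta_z$ with the form $\widetilde X/\theta_{i+1}$ gives
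\[
\E_{Q_z}\big[\Theta_z;\ |\widetilde X|>\theta_i\big]\ge\frac{P_i}{p\vee P_{i+1}}\ge p^{1/(4d)}\Big(1\wedge\frac{P_0}{p}\Big).
\]
For $K_0$ large we have $8N^{4d}\le e^{t/(4d)}$. Then \eqref{zeta} shows that $\cG\cap\{|\widetilde X|>\theta_i\}\subset\cF$. Combining this with \eqref{useadm} and $I_e\le1$, we obtain
\begin{equation}\label{oneedge}
\E_{Q_z}I_e\le\cL^C\big(p^{-1/(4d)}\E_{Q_z}[\Theta_z;\cF]+e^{3b}\eps_{Q_z}\big).
\end{equation}
This inequality is trivial when no $V^\circ$ exists, so it always holds.

\smallskip\noindent\textit{Step 4: summation.}
Split the sites $z$ into $C\ell^{2d}$ classes, in each of which the $\Theta_z$ are independent. Since $p\Theta_z\le1$ and $pL^d\le1$, the sum over one class satisfies
\[
\E_Q\exp\Big(p\sum\Theta_z\Big)\le\exp\Big(2p\sum\E_Q\Theta_z\Big)\le e^{CNb}.
\]
Thus $\sum_z\Theta_z\le\ell^C/p$, except with probability $\ell^Ce^{-\cL}$. The sum never exceeds $Ce^{2b}$. Now \eqref{places} and \eqref{oneedge} yield
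\[
L\,\P_Q(\cI)\le\ell^C\big(e^{(1+\frac1{4d})b}\,\P_Q(\cF)+e^{4b}\eps_Q\big).
\]
As $L\ge e^{b/d}/2$ and $\ell\le e^{b/K_0}$, this proves \eqref{once} for $K_0$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cost}]
Let $\ell_0=\cL^4$, $b_0=K_0\log\ell_0$ and $t_0=b_0/2$. This triple is admissible by \eqref{BtoG}. Iterating Lemma \ref{step} gives triples $(\ell_j,b_j,t_j)$ with
\[
b_j=b_0(t_j/t_0)^\gamma,\qquad \gamma=\frac{\log(k(1-\frac1{2d}))}{\log(k(1-\frac1{4d}))}<1.
\]
The conditions $K_0\log\ell_j\le b_j\le2t_j$ are preserved. The other two hold as long as $t_j\le\cL\log\cL$. Take the first $j$ with $t_j\ge t$, and note that decreasing $t_j$ preserves admissibility.
\end{proof}

\section{The number of relevant sites.}\label{S4}

From now on the endpoints are $0$ and $x$, and
\[
Z=G(0,x),\qquad \cA=\{y:n/4\le|y|\le n/2\}.
\]
In this section we show that about $n$ sites of $\cA$ contribute to $Z$. We sort the sites by their \textit{level} $h_y=\log|g_y(0)|$. Distant sites with the same level and comparable contributions do not influence each other. By Proposition \ref{cost}, each of them has a fair chance of beating all the others, so they cannot be numerous.

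\begin{proposition}\label{count}
For $0\le t\le\cL\log\cL$,
\[
\sum_{y\in\cA}\E\big[1\wedge(e^t\beta_y/|Z|)\big]\le n\exp\big(C(1+t)^\gamma\log\cL\big).
\]
\end{proposition}

\begin{proof}
Take $(\ell,b,t)$ from Proposition \ref{cost}. Let $\cZ$ be the intersection of $\cA$ with a coset of $\ell^3\Z^d$. There are $\ell^{3d}\le e^{3db}$ cosets, so it suffices to bound the sum over $\cZ$ by $ne^{Cb}$. On $\cG$ we have
\[
|h_y|\le C\cL n,\qquad |B_y|\le e^{C\cL}|Z|,\qquad\text{and}\qquad |B_y|\le F_y\le2e^{\cL}|B_y|\ \text{ if }F_y>0.
\]
We will use the following decoupling property.

\smallskip
\noindent(D) \textit{Let $y\ne z$ be in $\cZ$, and consider two good potentials which agree outside $Q(y,\ell)$. Suppose that $|h_y-h_z|\le C\cL\ell^2$ and $|B_y|\le e^{\ell^2}|B_z|$ for one of them. Then $\beta_z$, $F_z$ and $e^{h_z}$ are the same for both, up to a factor $1+o(1)$.}

\smallskip
\noindent Indeed, the assumptions give $|G(0,y)|\le e^{C\cL\ell^2}|G(0,z)|$ and $|G(y,x)|\le e^{C\cL\ell^2}|G(z,x)|$. Since $|G(y,z)|\le e^{\cL-\mu\ell^3}$, \eqref{compare} shows that $G(0,z)$, $G(z,x)$ and $G(z,z)$ change by a factor $1+o(1)$. The variables $\sigma_z$ and $Y_z$ do not change.

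For $y\in\cZ$ define
\[
m_y=\max\Big(e^{-\cL^{3/2}}|Z|,\ \max_{z\in\cZ\setminus\{y\}}F_z\,e^{-|h_z-h_y|/\ell^2}\Big).
\]

\smallskip\noindent\textit{Step 1.} We first prove that
\begin{equation}\label{B1}
\sum_{y\in\cZ}\E\big[1\wedge(e^t\beta_y/m_y);\ \cG\big]\le ne^{Cb}.
\end{equation}
Call $y$ a \textit{leader} if $F_y>F_z$ for every $z\in\cZ\setminus\{y\}$ with $|h_z-h_y|\le1$. On $\cG$ there are at most $C\cL n$ leaders.

Freeze the potential outside $Q=Q(y,\ell)$. By \eqref{compare}, $\lfloor\log m_y\rfloor$ takes at most $\ell^2$ values on $\cG$. Let $j$ be one of them, attained at a good potential $V^\circ$. We apply \eqref{adm} with $\xi=e^{j+3-t}$ and get
\[
\E_Q\big[1\wedge(e^t\beta_y/m_y);\ \lfloor\log m_y\rfloor=j\big]\le e^{b+3}\P_Q(F_y\ge e^{j+3})+e^{3b+3}\eps_Q.
\]
On $\cG\cap\{F_y\ge e^{j+3}\}$ the site $y$ is a leader. Otherwise some $z$ has $F_z\ge F_y$ and $|h_z-h_y|\le1$. By (D) and \eqref{compare}, for $V^\circ$ we then have $F_z\ge(1-o(1))e^{j+3}$ and $|h_z-h_y|\le\ell^2$. This contradicts $m_y(V^\circ)<e^{j+1}$. Summing over $j$ and $y$ proves \eqref{B1}.

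\smallskip\noindent\textit{Step 2.} It remains to replace $m_y$ by $|Z|$, which may be smaller because of cancellations. Fix $y$. Up to an error $n^{-100d}$, we need only consider the event
\[
\cB=\cG\cap\{m_y>|Z|,\ e^t\beta_y\ge e^{-\cL}|Z|\}.
\]
For $z\in\cZ\setminus\{y\}$ and $0\le i\le2\cL$, let $\cB_{z,i}$ be the part of $\cB$ where $z$ attains the maximum in $m_y$ and $|Y_z|\in[2^i,2^{i+1})$. These events cover $\cB$. Let $\cB'_{z,i}$ be the part of $\cG$ where $z$ is the unique maximizer and $|Y_z|\in[2^{i+2},2^{i+3})$. These events are disjoint.

Freeze everything except $V_z$, and suppose that $\cB_{z,i}$ contains a potential $V^\circ$ with these frozen values. We mark its quantities with $\circ$. Since $m_y^\circ>|Z^\circ|\ge e^{-C\cL}F_z^\circ$, we have $|h_z^\circ-h_y^\circ|\le C\cL\ell^2$. Also $|B^\circ_z|\le e^{\ell^2}|B^\circ_y|$. So (D) applies with $y$ and $z$ exchanged: on $\cG$, $\beta_y$ and $e^{h_y}$ are constant up to a factor $1+o(1)$. Put
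\[
\theta=1\wedge(e^t\beta_y^\circ/F_z^\circ)\ge e^{-C\cL}.
\]
On $\cB_{z,i}$ we have $|G(z,z)|\in[2^{i-1},2^{i+2}]$, and the density of $G(z,z)$ on this set is at most $C4^{-i}$. Integrating $Z=G^z(0,x)+B_zG(z,z)$ gives
\begin{equation}\label{lowbin}
\E_{\{z\}}\big[1\wedge(e^t\beta_y/|Z|);\ \cB_{z,i}\big]\le C2^{-i}\theta(1+\log(1/\theta))\le C\cL2^{-i}\theta.
\end{equation}

By \eqref{H2}, $|Y_z|\in[2^{i+2},2^{i+3})$ with probability at least $c2^{-i}$. Take such a potential, and suppose that it is good. The term of $z$ in $m_y$ lies between $1.9\,m_y^\circ$ and $8.1\,m_y^\circ$. We have $|Z|\le e^{C\cL}m_y^\circ$, so the first entry of $m_y$ is below $m_y^\circ$. Suppose that another site $z'$ has a term larger than $1.5\,m_y^\circ$. Then $|h_{z'}-h_z|\le C\cL\ell^2$ and $|B_z|\le e^{C\cL}|B_{z'}|$. By (D), its term for $V^\circ$ exceeds $m_y^\circ$, which is impossible. Hence the potential lies in $\cB'_{z,i}$, and $m_y\le8.1F_z^\circ$. The right side of \eqref{lowbin} is therefore at most
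\[
C\cL\,\E_{\{z\}}\big[1\wedge(e^t\beta_y/m_y);\ \cB'_{z,i}\big]+C\cL\,\P_{\{z\}}(\cG^c).
\]
We sum over $z$, $i$ and $y$, and apply \eqref{B1}.
\end{proof}

We will use this proposition in two forms. Let $\cE$ be the set of edges $e=(y,y^+)$ with $y\in\cA$ and $|y^+|=|y|+1$. Put
\[
R_e=|J_e/Z|^\kappa,\qquad S=\sum_{e\in\cE}|J_e|^\kappa,\qquad\text{so that}\qquad S\ge\tfrac n5|Z|^\kappa
\]
by \eqref{flux}. In \eqref{moment}, we decompose according to the integer part $t$ of $\log(|Z|/\beta_y)$ and use Proposition \ref{count}. The values $t\ge\cL\log\cL-1$ contribute $o(1)$ in total. Summing $\exp(-\kappa t+C(1+t)^\gamma\log\cL)$ over the others, we obtain
\begin{equation}\label{C2}
\E_{W_e}R_e^2\le C,\qquad \sum_{e\in\cE}\E\big[(\E_{W_e}R_e^2)^{1/2}\big]\le ne^{K},\qquad\text{where } K=(\log\cL)^{2/(1-\gamma)}.
\end{equation}

Next let $\cN_j=\{y\in\cA:|B_y|\ge e^{-jK_1\cL}|Z|\}$. By \eqref{good} and \eqref{compare}, we can fix the constant $K_1$ with the following two properties. On $\cG$ we have $R_e\le n^{-100d}$ whenever $y\notin\cN_1$. If two good potentials $V,V^\circ$ agree outside some $W_e$, then $\cN_j(V)\subset\cN_{j+1}(V^\circ)$. After resampling $W_e$ we have $|\sigma_y|\le\tau$ with probability at least $1/2$. So Proposition \ref{count} with $t=8K_1\cL$ gives
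\begin{equation}\label{C1}
\E|\cN_7|\le ne^{D},\qquad\text{where } D=(\log n)^{(1+\gamma)/2}.
\end{equation}

\section{Invariance under multiplication.}\label{S5}

In this section we prove Theorems \ref{main} and \ref{second}. We plant a resonance whose logarithmic strength is spread over an interval of length
\[
T=\lfloor\tfrac1{10}\log n\rfloor.
\]
The density of the planted measure is essentially increasing in this strength. By \eqref{C1}, its logarithm ranges over an interval of length $O(D)$, which is much less than $T$. So the density is nearly constant for most strengths, and this yields the invariance.

\begin{proposition}\label{invariance}
Let $\psi:\R\to[-1,1]$ be measurable, let $\lambda\ne0$, and put $\chi(v)=\psi(v)-\psi(\lambda v)$. Then
\[
\E[\chi(Z)]^2\le C(K+|\log|\lambda||)\,D/T.
\]
\end{proposition}

\begin{proof}
Let $V'$ be an independent copy of $V$. For $e=(y,y^+)\in\cE$, let $V^e$ be equal to $V'$ on $W_e$ and to $V$ elsewhere. Quantities written without an argument refer to $V$. Define
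\[
\varphi_e=\frac{\ind{|\sigma_y|\le\tau}}{\P_{W_e}(|\sigma_y|\le\tau)}\cdot\frac{|Y_y|\ind{e^T\le|Y_y|\le e^{2T}}}{2T\rho(V_y)},\qquad
c_e=\varphi_e\frac{|J_e(V^e)|^\kappa}{S(V^e)},\qquad f=\sum_{e\in\cE}c_e.
\]
The function $\varphi_e$ depends only on $V$ in $Q(y,\cL^2)$. It satisfies $\E_{W_e}\varphi_e=1$ and $\varphi_e\le n^{1/5}$. Also $c_e\le5\varphi_eR_e(V^e)/n$. Writing $\omega=(V,V')$, we introduce the probability measures
\[
\tP(e,d\omega)=c_e\,\P(d\omega),\qquad \tP_2(e,e',d\omega)=\frac{c_ec_{e'}}{f}\,\P(d\omega).
\]
Under $\tP$ the potential $V^e$ has law $\P$. Under $\tP_2$ both $(e,\omega)$ and $(e',\omega)$ have law $\tP$. Let $\chi_e=\chi(Z(V^e))$. Since $\E f=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\E[\chi(Z)]^2=\E\Big[\sum_ec_e\chi_e\Big]^2\le\tE_2[\chi_e\chi_{e'}].
\end{equation}
We denote by $y'$ the first endpoint of $e'$. We say that $e$ and $e'$ are \textit{far} if $|y-y'|>\cL^3$.

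\smallskip\noindent\textit{Step 1: a second moment bound.}
By \eqref{C2},
\begin{equation}\label{near}
\sum_{e,e'\text{ not far}}\E[c_ec_{e'}]\le Cn^{-8/5}\cL^{3d}\sum_e\E R_e^2\le n^{-1/2}.
\end{equation}
Let $\cH=\{|\cN_6|\le ne^{2D}\}$. For each far pair, let $\cB_{e,e'}$ be an event. Suppose that, given the variables outside $W_e\cup W_{e'}$, it has probability at most $\delta$ under the measure $\varphi_e\varphi_{e'}\P$. We claim that
\begin{equation}\label{pair}
\sum_{e,e'\text{ far}}\E\big[c_ec_{e'};\ \cH\cap\cB_{e,e'}\big]\le Ce^{4D}\delta^{1/2}+n^{-1}.
\end{equation}
Let $U$ be obtained from $V$ by resampling first $W_e$ and then $W_{e'}$, with fresh variables. Up to a total error $n^{-1}$, we may assume that $V$, $V^e$, $V^{e'}$, $U$ and the intermediate potential are good. We may also assume that $y\in\cN_1(V^e)$ and $y'\in\cN_1(V^{e'})$. On $\cH$ we then have
\[
y,y'\in\cN_4(U),\qquad |\cN_4(U)|\le ne^{2D}.
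\]
Given the variables outside $W_e\cup W_{e'}$, the potential $U$ is independent of $\omega$. Given $V$, the variables $R_e(V^e)$ and $R_{e'}(V^{e'})$ are independent and have bounded second moments. By Cauchy--Schwarz, the conditional expectation of $c_ec_{e'}\mathbf 1_{\cB_{e,e'}}$ is thus at most $Cn^{-2}\delta^{1/2}$. Since $U$ has law $\P$, summing over pairs gives \eqref{pair}.

\smallskip\noindent\textit{Step 2: typical properties.}
With $\tP$-probability at least $1-C/\log n$, the potentials $V$ and $V^e$ are good, $\cH$ holds, and
\begin{gather}
e^{-D}\le f\le e^{5D},\label{Ta}\\
S(V^e)\le ne^{2K}|Z(V^e)|^\kappa,\label{Tb}\\
|G^y(0,x)|\le e^{T/10}|B_y|,\qquad |B_y|\le e^{T/10}|J_e(V^e)|.\label{Tc}
\end{gather}
Goodness follows from $c_e\le n^{1/5}$. The event $\cH$ follows from $\cN_6(V)\subset\cN_7(V^e)$ and \eqref{C1}, and \eqref{Tb} follows from \eqref{C2}. For \eqref{Ta}, note that $\tP(f<e^{-D})=\E[f;f<e^{-D}]\le e^{-D}$, and that Step 1 with $\delta=1$ gives $\E[f^2;\cH]\le Ce^{4D}$.

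For \eqref{Tc}, put $r=n^{1/1000}$ and take $\Omega,\Gamma$ from Proposition \ref{local}. We check that, except with $\tP$-probability $n^{-c}$,
\[
\Omega\le r|B_y|,\qquad |B_y|\vee|G^y(0,x)|\le r\Gamma,\qquad
\Gamma\le r|Z(V^e)|\le r^2|J_e(V^e)|\le r^3\Omega.
\]
The first two bounds do not involve $V_y$. They follow from \eqref{loc3}, because given $e$ and $V^e$ the density of $V$ on $W_e\setminus\{y\}$, relative to $\P$, is at most $2$. The bounds $\Gamma\le r|Z(V^e)|$ and $|J_e(V^e)|\le r\Omega$ fail with $\P_{W_e}$-probability $Cr^{-c}$. By Cauchy--Schwarz and \eqref{C2}, they fail with $\tP$-probability at most $Ce^Kr^{-c/2}$. Finally, $|Z(V^e)|>r|J_e(V^e)|$ has $\tP$-probability at most $Cr^{-\kappa}\E|\cN_1|/n+n^{-1}$. Together these bounds imply \eqref{Tc}.

\smallskip\noindent\textit{Step 3: dependence on the planted site.}
Let $\omega_*$ denote $e$ together with all the variables except $V_y$. Under $\tP$, given $\omega_*$, we have $Y_y=\pm e^t$ with a fair sign and with $t$ uniform on $[T,2T]$. The variable $\chi_e$ is determined by $\omega_*$, and so is $\varphi_{e'}$ for far $e'$.

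For far $e'$, let $\tY=(V_y-\Sigma_y(V^{e'}))^{-1}$. By \eqref{rank1},
\begin{equation}\label{affine}
Z(V^{e'})=p+q\tY,\qquad J_j(V^{e'})=p_j+q_j\tY\quad(j\in\cE).
\end{equation}
The quadratic term in $J_j$ cancels by antisymmetry. The coefficients depend only on $e'$ and $\omega_*$. The numbers $p$ and $p_j$ are the amplitude and the current of $V^{e'}$ in $\Lambda\setminus\{y\}$. Let $\cK=\cK(\omega_*)$ be the set of far $e'$ such that
\[
|\Sigma_y(V^{e'})-\sigma_y|\le1/n,\qquad q_{e'}\ne0,\qquad |p_{e'}|\le e^{T/2}|q_{e'}|.
\]
We claim that
\begin{equation}\label{inK}
\tP_2(e'\notin\cK)\le C/\log n.
\end{equation}

We may assume the properties of Step 2 for both $e$ and $e'$. In particular $1/f\le e^D$, so by \eqref{near} we may assume that the pair is far. The first condition in $\cK$ then holds by \eqref{quasi}. As $c_{e'}>0$, the only remaining possibility is $|p_{e'}|>e^{T/2}|q_{e'}|$. In that case $|J_{e'}(V^{e'})|\le3e^{t-T/2}|p_{e'}|$. By \eqref{Tc} and \eqref{rank1}, $|Z|$ is within a factor $2$ of both $|B_yY_y|$ and $|B_{y'}Y_{y'}|$. Hence
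\begin{equation}\label{cancel}
|G^y(0,x)|\le2e^{T/10-t}|Z|\le4e^{T/5-t}|Y_{y'}J_{e'}(V^{e'})|\le e^{-T/4}|Y_{y'}\,p_{e'}|.
\end{equation}
This is an unlikely cancellation. In $\Lambda\setminus\{y\}$, formula \eqref{rank1} at $y'$ reads
\[
G^y(0,x)=A'+B'/(V_{y'}-\Sigma').
\]
On $\cG$ we have $|\Sigma'-\sigma_{y'}|\le1/n$, because $y$ is far from $y'$. Let $\cB_{e,e'}$ be the event that this bound and the outer inequality of \eqref{cancel} hold, with $p_{e'}\ne0$. We integrate over the variables in $W_{e'}$, with density $\varphi_{e'}$. By Proposition \ref{local} in $\Lambda\setminus\{y\}$, we have $|p_{e'}|\le e^{T/8}|B'|$ except with probability $n^{-c}$. When this holds, $\cB_{e,e'}$ implies
\[
|A'/B'+Y_{y'}|\le2e^{-T/8}|Y_{y'}|,
\]
which confines $\log|Y_{y'}|$ to an interval of length $Ce^{-T/8}$. So \eqref{pair} applies with $\delta=n^{-c}$, and \eqref{inK} follows.

\smallskip\noindent\textit{Step 4: the two resonances are in series.}
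For $e'\in\cK$ define $s_0=\sum_j|p_j|^\kappa$ and $s_1=\sum_j|q_j|^\kappa$. Define $\theta_{e'}\in[-\infty,\infty)$ by $s_0=s_1e^{\kappa\theta_{e'}}$. Put
\[
w_{e'}=\varphi_{e'}|q_{e'}|^\kappa/s_1,\qquad u_{e'}(t)=w_{e'}\big(1\wedge e^{\kappa(t-\theta_{e'})}\big),\qquad
\Phi(t)=e^{-D}+\sum_{e'\in\cK}u_{e'}(t).
\]
The function $\Phi$ is non-decreasing and is determined by $\omega_*$. For $e'\in\cK$ we have $\tY=Y_y(1+O(n^{-4/5}))$, and
\begin{equation}\label{cform}
c_{e'}=(1+O(e^{-T/2}))\,\frac{\varphi_{e'}|q_{e'}|^\kappa e^{\kappa t}}{\sum_j|p_j+q_j\tY|^\kappa}.
\end{equation}
Thus $c_{e'}\ge c\,u_{e'}(t)$, and $f\ge c\,\Phi(t)$ on the event \eqref{Ta}.

The converse bound holds on average. For an integer $i\in[T,2T)$, let $r_j=(|p_j|+|q_j|e^i)^\kappa$. Since $\kappa<1$, we have $\int_i^{i+1}r_j|p_j+q_j\tY|^{-\kappa}dt\le C$ for either sign of $Y_y$. Jensen's inequality, with weights proportional to the non-zero $r_j$, gives
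\[
\int_i^{i+1}\frac{dt}{\sum_j|p_j+q_j\tY|^\kappa}\le\frac{C}{\sum_jr_j},\qquad\text{hence}\qquad\int_i^{i+1}c_{e'}\,dt\le Cu_{e'}(i).
\]
Let $K'=\lceil3K/\kappa\rceil$. If $i<\theta_{e'}+K'$, then $u_{e'}(i-K'-1)\le e^{-\kappa}u_{e'}(i)$. Therefore, given $\omega_*$, the $\tP_2$-probability that \eqref{Ta} holds, $e'\in\cK$ and $t<\theta_{e'}+K'$ is at most
\begin{equation}\label{growth}
\frac CT\sum_{i=T}^{2T-1}\frac{\Phi(i)-\Phi(i-K'-1)}{\Phi(i)}\ind{\Phi(i)\le Ce^{5D}}\le\frac{CKD}{T}.
\end{equation}
For the last inequality we bounded each ratio by $\log\Phi(i)-\log\Phi(i-K'-1)$, telescoped, and used $\Phi\ge e^{-D}$.

Suppose now that $e'\in\cK$ and $t\ge\theta_{e'}+K'$. Then $s_0\le Ce^{-3K}S(V^{e'})$, and \eqref{cform} gives
\begin{equation}\label{locked}
c_{e'}=w_{e'}(1+O(1/\log n)).
\end{equation}
The current $(p_j)$ also satisfies \eqref{flux}, so $|p|^\kappa\le5s_0/n$. If \eqref{Tb} holds for $e'$, it follows that $|p|^\kappa\le Ce^{-K}|p+q\tY|^\kappa$, and hence $|p|\le|q|e^t/4$. Define
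\[
t_{e'}=\max\big(T,\ \theta_{e'}+K',\ \log(4|p/q|)\big),
\]
with $t_{e'}=\infty$ if $q=0$ or $e'\notin\cK$. By Step 2, \eqref{inK} and \eqref{growth},
\begin{equation}\label{unlocked}
\tP_2(t<t_{e'})\le CKD/T.
\end{equation}

\smallskip\noindent\textit{Step 5: conclusion.}
Let
\[
\Psi(t)=e^{-2D}+\sum_{e':\,t_{e'}\le t}w_{e'},\qquad
v_{e'}(t)=\frac{w_{e'}}{\Psi(t)}\ind{t_{e'}\le t\le2T,\ \Psi(t)\le2e^{5D}},
\]
with $v_{e'}=0$ for $e'\notin\cK$. Let $\eta$ be the fraction of $f$ carried by the edges $e'$ with $t<t_{e'}$. On the event \eqref{Ta}, \eqref{locked} gives $\Psi(t)=f\,(1-\eta+O(1/\log n))$. Since $\sum_{e'}v_{e'}\le1$, this implies
\[
\sum_{e'}|c_{e'}/f-v_{e'}(t)|\le C(\eta+1/\log n).
\]
By \eqref{unlocked} we have $\tE\eta\le CKD/T$. Consequently
\begin{equation}\label{replace}
\tE_2[\chi_e\chi_{e'}]=\tE\Big[\chi_e\sum_{e'}\frac1{2T}\sum_{\pm}\int_T^{2T}v_{e'}(t)\,\chi(p+q\tY)\,dt\Big]+O(KD/T),
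\end{equation}
where $\pm$ is the sign of $Y_y$.

Let $I\subset[t_{e'},2T]$ be an interval. On $I$, the sign of $p+q\tY$ is that of $qY_y$. The variable $r=\log|p+q\tY|$ satisfies
\[
r=t+\log|q|+O(1),\qquad dr/dt=1+O(e^{t_{e'}-t}+n^{-4/5}).
\]
Writing $\bar\psi(r)=\psi(e^r)+\psi(-e^r)$, we obtain
\[
\sum_\pm\int_I\chi(p+q\tY)\,dt=\int_{I+\log|q|}\big(\bar\psi(r)-\bar\psi(r+\log|\lambda|)\big)dr+O(1)=O(1+|\log|\lambda||).
\]
The function $v_{e'}$ is non-increasing on $[t_{e'},2T]$. It is thus a mixture of indicators of such intervals, of total mass $v_{e'}(t_{e'})$. Ordering the edges by $t_{e'}$ and comparing the sum with an integral, we get
\[
\sum_{e':\,t_{e'}\le2T}v_{e'}(t_{e'})\le\log\frac{2e^{5D}}{e^{-2D}}\le8D.
\]
The expectation on the right of \eqref{replace} is therefore $O((1+|\log|\lambda||)D/T)$. With \eqref{CS}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
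We have $KD/T\le(\log n)^{-(1-\gamma)/2+o(1)}$. For cubes, Proposition \ref{invariance} therefore gives \eqref{TV} with $\alpha=(1-\gamma)/5$. Small values of $n$ are absorbed in $C$. For continuous $\psi$ the bound passes to the limit $\Lambda\uparrow\Z^d$, and continuous test functions determine the total variation distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
On $\cG$ we have $|G(0,x)|\ge e^{-C\cL n}$. Moreover $\P(\cG^c)\to0$ as $A\to\infty$, uniformly in the cube $\Lambda$. So $G_\Lambda(0,x)\ne0$ almost surely, also for $\Lambda=\Z^d$. Now \eqref{sign} is \eqref{TV} with $\lambda=-1$.

Let $r=\lceil(\log n)^{\alpha/2}\rceil$ and let $I$ be an interval of length $2r$. The translates $I+3jr$, $0\le j<r$, are disjoint. By \eqref{TV}, each of them contains $\log|G_\Lambda(0,x)|$ with probability at least
\[
\P(\log|G_\Lambda(0,x)|\in I)-Cr(\log n)^{-\alpha}.
\]
This quantity is therefore at most $1/r$, which proves \eqref{fluct}.
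\end{proof}

\appendix
\section{Proof of Proposition \ref{local}.}

We use Wegner's estimate \cite{We,AWbook} in the following form. If $M$ is a real symmetric matrix indexed by a finite set $U$, and $V_U$ is the diagonal matrix of the potential, then
\begin{equation}\label{wegner}
\P_U\big(\|(M+V_U)^{-1}\|>r\big)\le2|U|\,\|\rho\|_\infty/r.
\end{equation}
By Schur's formula, the restriction of a Green function to $U\times U$ is such an inverse. Taking for $U$ the neighbors of $y$ gives $\P_W(|\sigma_y|>\tau)\le8d^2\|\rho\|_\infty/\tau=1/2$. In the same way $\Sigma_y\prec1$ and $G(y,y)\prec1$. Since $V_y\prec1$, we also have $1\prec G(y,y)$.

\smallskip\noindent\textit{Polynomials.}
Let $P\ne0$ be a polynomial in $k\le|W|$ of the variables, affine in each of them. Let $\|P\|$ be the largest modulus of its coefficients, and let $\widehat P=P/\prod_u(1+V_u^2)^{1/2}$. Then, for $\delta\le1/2$,
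\begin{equation}\label{ball}
|\widehat P|\le C\|P\|,\qquad \P_W(|\widehat P|\le\delta\|P\|)\le C\delta(\log(1/\delta))^{k-1}.
\end{equation}
To see this, write $\widehat P=\widehat P_0\cos\phi+\widehat P_1\sin\phi$ with $\phi=\arctan V_u$. By \eqref{H1}, $\phi$ has a bounded density. Given the other variables, the probability in \eqref{ball} is thus at most $C(1\wedge\delta\|P\|/\max_i|\widehat P_i|)$. We conclude by induction on $k$. In particular $\|P\|\prec P\prec\|P\|$.

The three functions $\det H_\Lambda$, $G(a,a')\det H_\Lambda$ and $J_e\det H_\Lambda$ are affine in each variable. For the last one this is Jacobi's identity, since $J_e$ is a $2\times2$ minor of $G$. Viewing them as polynomials in the variables of $W$, set
\[
\Omega=\|J_e\det H_\Lambda\|/\|\det H_\Lambda\|,\qquad \Gamma=\|G(a,a')\det H_\Lambda\|/\|\det H_\Lambda\|.
\]
Then \eqref{ball} gives \eqref{loc2}, $\Omega\prec J_e$ and $G(a,a')\prec\Gamma\prec G(a,a')$.

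\smallskip\noindent\textit{One site.}
By \eqref{rank1}, $(V_y-\Sigma_y)G(u,v)$ is affine in $V_y$. Its coefficients are $G^y(u,v)$ and $g_y(u)g_y(v)-\Sigma_yG^y(u,v)$. So \eqref{ball} with $k=1$ gives
\[
G^y(u,v)\prec G(u,v),\qquad g_y(u)g_y(v)\prec G(u,v).
\]
This proves the first bound in \eqref{loc1}, as well as $B_y\prec G(a,a')$ and $G^y(a,a')\prec\Gamma$.

\smallskip\noindent\textit{Two sites.}
It remains to prove $1\prec G(y,y^+)$ and $J_e\prec B_y$. Let $G^e$ be the Green function with $y$ and $y^+$ removed. The restriction of $G$ to these two sites is the inverse of
\[
M_e=\begin{pmatrix}V_y-m&-\nu\\-\nu&V_{y^+}-m^+\end{pmatrix},\qquad \nu=1+\sum_{u\sim y,\ v\sim y^+}G^e(u,v).
\]
Here $m$, $m^+$ and $\nu$ do not depend on $V_y,V_{y^+}$, and they are $\prec1$ by \eqref{wegner}.

We claim that $1\prec\nu$. Let $U=W\setminus\{y,y^+\}$, and write the restriction of $G^e$ to $U$ as $(M+V_U)^{-1}$. Both $P=\det(M+V_U)$ and $\nu P$ are affine in each variable. Evaluate them at the complex point $V_*$ whose coordinates all equal $4d\sqrt{-1}$. There $\|(M+V_*)^{-1}\|\le1/(4d)$, so $|\nu|\ge1/2$. For $v\in\{0,1\}^U$ we have
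\[
|P(v)/P(V_*)|=\big|\det\big(1+(v-V_*)(M+V_*)^{-1}\big)\big|\le C.
\]
Hence $\|P\|\le C|P(V_*)|\le C\|\nu P\|$, and \eqref{ball} proves the claim. Since $G(y,y^+)=\nu/\det M_e$, we get $1\prec G(y,y^+)$.

Finally, $(G(y,a),G(y^+,a))=M_e^{-1}\zeta$ for a vector $\zeta=(\zeta_1,\zeta_2)$ which does not depend on $V_y,V_{y^+}$. Let $\zeta'$ be the corresponding vector for $a'$. Then $|J_e|\le\|M_e^{-1}\|^2\|\zeta\|\|\zeta'\|$, so $J_e\prec\|\zeta\|\|\zeta'\|$. On the other hand,
\[
(V_{y^+}-m^+)\,g_y(a)=(V_{y^+}-m^+)\zeta_1+\nu\zeta_2.
\]
By \eqref{ball} in the variable $V_{y^+}$, together with $m^+\prec1\prec\nu$, we obtain $\|\zeta\|\prec g_y(a)$. Likewise $\|\zeta'\|\prec g_y(a')$. Therefore $J_e\prec B_y$.

The argument uses nothing about the domain except that it contains $W$ and the endpoints, so it also applies after the removal of another site. \qed

\begin{thebibliography}{99}

\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.

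\bibitem{AW} M. Aizenman and S. Warzel, \emph{Resonant delocalization for random Schr\"odinger operators on tree graphs}, J. Eur. Math. Soc. \textbf{15} (2013), 1167--1222.

\bibitem{AWbook} M. Aizenman and S. Warzel, \emph{Random operators}, Graduate Studies in Mathematics 168, Amer. Math. Soc., 2015.

\bibitem{ADH} A. Auffinger, M. Damron and J. Hanson, \emph{50 years of first-passage percolation}, Amer. Math. Soc., 2017.

\bibitem{BLS} C. L. Baldwin, C. R. Laumann and B. Spivak, \emph{The sign phase transition in the problem of interfering directed paths}, Phys. Rev. B \textbf{97} (2018), 014203.

\bibitem{BK} J. van den Berg and H. Kesten, \emph{Inequalities for the time constant in first-passage percolation}, Ann. Appl. Probab. \textbf{3} (1993), 56--80.

\bibitem{BGV} I. Binder, M. Goldstein and M. Voda, \emph{On fluctuations and localization length for the Anderson model on a strip}, J. Spectr. Theory \textbf{5} (2015), 193--225.

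\bibitem{Bi} M. Birkner, \emph{A condition for weak disorder for directed polymers in random environment}, Electron. Comm. Probab. \textbf{9} (2004), 22--25.

\bibitem{Ch} S. Chatterjee, \emph{A general method for lower bounds on fluctuations of random variables}, Ann. Probab. \textbf{47} (2019), 2140--2171.

\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, \emph{Greedy lattice animals I: upper bounds}, Ann. Appl. Probab. \textbf{3} (1993), 1151--1169.

\bibitem{IS} L. B. Ioffe and B. Z. Spivak, \emph{Giant magnetoresistance in the variable range hopping regime}, J. Exp. Theor. Phys. \textbf{117} (2013), 551.

\bibitem{JL} S. Junk and H. Lacoin, \emph{Strong disorder and very strong disorder are equivalent for directed polymers}, arXiv:2402.02562.

\bibitem{KH} H. Kim and D. A. Huse, \emph{Interfering directed paths and the sign phase transition}, Phys. Rev. B \textbf{83} (2011), 052405.

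\bibitem{MK} E. Medina and M. Kardar, \emph{Quantum interference effects for strongly localized electrons}, Phys. Rev. B \textbf{46} (1992), 9984.

\bibitem{MG} C. Monthus and T. Garel, \emph{Statistics of renormalized on-site energies and renormalized hoppings for Anderson localization models in dimensions $d=2$ and $d=3$}, arXiv:0905.4127.

\bibitem{NP} C. M. Newman and M. S. T. Piza, \emph{Divergence of shape fluctuations in two dimensions}, Ann. Probab. \textbf{23} (1995), 977--1005.

\bibitem{NSS} V. L. Nguyen, B. Z. Spivak and B. I. Shklovskii, \emph{Tunnel hopping in disordered systems}, Zh. Eksp. Teor. Fiz. \textbf{89} (1985), 1770.

\bibitem{Ni} H. Nishimori, \emph{Statistical physics of spin glasses and information processing}, Oxford Univ. Press, 2001.

\bibitem{Sch} J. Schenker, \emph{Eigenvector localization for random band matrices with power law band width}, Comm. Math. Phys. \textbf{290} (2009), 1065--1097.

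\bibitem{SPO} A. M. Somoza, J. Prior and M. Ortu\~no, \emph{Conductance fluctuations in the localized regime}, arXiv:cond-mat/0603796.

\bibitem{We} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
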